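\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ed}{{}^{\diamond}E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pardeg}{\operatorname{par\text{-}deg}}
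\newcommand{\parch}{\operatorname{par\text{-}ch}}

\begin{document}

\title{A short proof of the Kobayashi--Hitchin correspondence\\
for tame harmonic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mochizuki proved that a regular filtered $\lambda$-flat bundle on a
projective manifold carries an adapted pluri-harmonic metric exactly when
it is polystable with trivial characteristic numbers. We give a direct
proof, valid for every $\lambda$ and in every dimension. The metric is the
limit of a single sequence of solutions of Dirichlet problems for a fixed
smooth K\"ahler form. The parabolic structure is never perturbed, and the
bundle is never restricted to curves or surfaces.

\medskip\noindent
Keywords: harmonic bundle, filtered bundle, Dirichlet problem.\\
MSC: 53C07, 14J60.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

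\subsubsection{Kobayashi--Hitchin correspondence}

Let $X$ be a connected complex projective manifold of dimension $n$, $L$ an
ample line bundle, $D$ a simple normal crossing divisor, and
$\lambda\in\CC$. We give a new proof of the main theorem of \cite{KHII}.
The terms are recalled in Section \ref{s:prelim}.

\begin{thm}[Mochizuki]\label{t:main}
For a regular filtered $\lambda$-flat bundle $(E_*,\DD)$ on $(X,D)$, with
restriction $(E,\DD)$ to $X\setminus D$, conditions {\rm(a)} and {\rm(b)}
are equivalent.
\begin{itemize}
\item[\rm(a)] $(E_*,\DD)$ is $\mu_L$-polystable, and
$\pardeg_L(E_*)=\int_X\parch_{2,L}(E_*)=0$.
\item[\rm(b)] $(E,\DD)$ has a pluri-harmonic metric adapted to $E_*$.
\end{itemize}
Every metric as in {\rm(b)} is tame. For any two of them, $(E_*,\DD)$ has a
direct sum decomposition, orthogonal for both, such that their ratio on
each summand is a positive constant.
\end{thm}

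The case $\lambda=0$, which \cite{KHII} takes from \cite{KHI}, is included
in our proof. The complements in \cite{KHII} on sheaves and on filtered
local systems are not discussed here.

\subsubsection{Quoted results}

Besides textbook complex analysis and elliptic theory, we quote two
theorems. Both are local, both are also quoted in \cite{KHII}, and both are
stated in Subsection \ref{ss:quoted}. The first is the theorem of Uhlenbeck
and Yau on weakly holomorphic subbundles. It is the only one needed for
(a)$\Rightarrow$(b), which is the difficult implication. The second is the
weak norm estimate. It serves only in the converse and in the uniqueness,
to turn the definition of an adapted metric into a two-sided bound.

\subsection{Methods and difficulty}

\subsubsection{Earlier proofs}

The compact case goes back to Hitchin, Donaldson, Corlette \cite{Co} and
Simpson \cite{S1}. Simpson \cite{S2} treated curves, Biquard \cite{Bi}
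smooth divisors, and Jost and Zuo \cite{JZ} semisimple local systems. In
general, the nilpotent parts of the residues obstruct the construction of
an initial metric to which the existence theorem of \cite{S1} applies.

Mochizuki removes these nilpotent parts by perturbing the parabolic
weights. He solves the Hermitian--Einstein equation on a surface for each
perturbation, with a conical K\"ahler metric depending on it, and must then
make the solutions converge. In \cite{KHII} this is done by restricting to
almost all curves, proving a continuity theorem for harmonic metrics on
curves, and reassembling the limit. Higher dimensions follow by induction.
The later account \cite{good}, which includes wild singularities, also
goes through perturbations on surfaces. The closest recent work is that of
Jiang and Li \cite{JL}, who treat $\lambda=0$ for sheaves on compact
K\"ahler manifolds without any restriction theorem. They too perturb the
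weights and the K\"ahler form, after resolving the refined filtrations, and
they control the second limit by comparison metrics, barriers and
stability.

\subsubsection{The present argument}

Let $\phi=-\log|\sigma_D|^2$, where $\sigma_D$ defines $D$, and keep one
smooth K\"ahler form $\omega$ on $X$. There are three steps.

\begin{enumerate}
\item The nilpotent parts $N_j$ of the residues can be made to commute.
They then have norm $O(1/t)$ for the metric
$\sum_\mu t^{2|\mu|}|N^\mu x|^2$. A partition of unity turns these local
sums into a family of metrics $k_t$. No weight filtration is needed, and
the Jordan type may jump along $D$.
\item Solve the Hermitian--Einstein equation on $\{\phi\le b\}$, with
boundary value $k_t$ and $t$ about $\log b$. Compare the solution with the
metric obtained by substituting $t=\phi$. The function $\log\phi$ is a
barrier, and stability gives a limit as $b\to\infty$.
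\item Integrate the second Chern form of the solution against $1-\phi/b$.
The boundary terms vanish by the Dirichlet condition, and
$\del\delbar\phi$ is \emph{smooth on $X$}. Hence the result differs from
the same integral for $k_t$ by $O(1/\log b)$. This bounds the $L^2$-norm of
the pseudo-curvature of the limit by $-\int_X\parch_{2,L}$.
\end{enumerate}

Step 3 needs only an $L^1$-estimate for the pseudo-curvature of $k_t$ on
$\{\phi\le b\}$, and this may grow almost linearly in $b$. That is why we
can do without an initial metric of bounded curvature, and hence without
perturbations and singular K\"ahler metrics.

\subsubsection{Origin of the ideas}

Exhaustion by Dirichlet problems comes from \cite{S1,D2}. It is combined
with stability in \cite{CJY,analytic,JL}, and our barrier plays the same
role as those of \cite{JL}. The powers $s^\sigma$ in Step 2 are those of
Uhlenbeck and Yau \cite{UY}. The Bott--Chern calculus is Donaldson's
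\cite{D1}, and Step 3 adapts Simpson's comparison of Chern numbers
\cite[Proposition 3.5, Lemma 7.4]{S1}. Summing over the powers of an
operator in order to reduce its norm is a device of Rota \cite{Ro}, and
powers of $\log|z|$ occur in all model metrics since \cite{S2}. Our
contribution is the family $k_t$, and the observation that it allows these
tools to be applied directly with a smooth $\omega$.

\section{Preliminary}\label{s:prelim}

Until Subsection \ref{ss:end} we assume $D=\bigcup_{j\in S}D_j\ne\emptyset$.
Put $X^*=X\setminus D$, $r=\rank E$ and $\kappa=1+|\lambda|^2$. Fix a
K\"ahler form $\omega\in c_1(L)$ and put $\Delta=\ii\Lambda\del\delbar$.
Functions are integrated against $\omega^n$. The letters $C$ and $\delta$
denote positive constants which may change from line to line, and which do
not depend on the parameters $t,a,m$ introduced below. Statements involving
$\omega^{n-2}$ are to be omitted if $n=1$.

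\subsection{Regular filtered $\lambda$-flat bundles}

A \emph{chart} is a coordinate polydisc $U$ with
$U\cap D=\{z_1\cdots z_l=0\}$, the components being numbered so that
$U\cap D_j=\{z_j=0\}$. Estimates on a chart are meant to be uniform on
compact subsets of $U$. We put
\[
 \xi_j=dz_j/z_j,\quad \eps_j=|z_j|^\delta\quad(j\le l),\qquad\qquad
 \xi_j=dz_j,\quad \eps_j=1\quad(j>l).
\]
\emph{Coefficients} of forms and of operators always refer to
$\xi_j,\bar\xi_j$.

A \emph{filtered bundle} $E_*$ is a family of locally free extensions
${}_cE$ $(c\in\RR^S)$ of $E$ with the following property. Near each point,
$\Ed:={}_0E$ has a \emph{compatible frame} $(v_p)$, that is, a frame with
weights $w_j(p)\in(-1,0]$ such that
\[
 {}_cE=\bigoplus_p\cO_U\cdot
 \prod_{j\le l}z_j^{-\lfloor c_j-w_j(p)\rfloor}\,v_p
 \qquad\text{for all }c.
\]
Such a frame defines endomorphisms $W_jv_p=w_j(p)v_p$, and a diagonal
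metric $k_U$ with $|v_p|=\prod_j|z_j|^{-w_j(p)}$. The weights filter
$\Ed|_{D_j}$, with graded bundle $\Gr^j=\bigoplus_w\Gr^j_w$. A holomorphic
endomorphism of $\Ed$ is \emph{filtered} if it preserves every ${}_cE$. If
it is invertible, its inverse is filtered by the Cayley--Hamilton theorem.
With $\wt_j=\sum_ww\rank\Gr^j_w$, the characteristic numbers of \cite{KHI}
are
\begin{align}
 \pardeg_L(E_*)&=\int_X\Bigl(c_1(\Ed)-\sum_j\wt_j[D_j]\Bigr)\omega^{n-1},
 \notag\\
 2\int_X\parch_{2,L}(E_*)&=2\int_X\mathrm{ch}_2(\Ed)\,\omega^{n-2}
 -2\sum_{j,w}w\int_{D_j}c_1(\Gr^j_w)\,\omega^{n-2}\label{e:parch}\\
 &\quad+\sum_j\int_{D_j}\tr(W_j^2)[D_j]\,\omega^{n-2}
 +\sum_{i\ne j}\int_{D_i\cap D_j}\tr(W_iW_j)\,\omega^{n-2}.\notag
\end{align}

A flat $\lambda$-connection is an operator $\DD=d''+d'$ with $\DD^2=0$,
where $d''$ is the holomorphic structure of $E$ and
$d'(fx)=\lambda\,\del f\,x+f\,d'x$. The pair $(E_*,\DD)$ is a \emph{regular
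filtered $\lambda$-flat bundle} if $\DD$ maps each ${}_cE$ to
${}_cE\otimes\Omega^1(\log D)$. A saturated $\DD$-invariant subsheaf
$\cV\subset\Ed$ inherits filtrations, and $\pardeg_L(\cV_*)$ is defined by
the formula above with generic ranks. Stability and polystability refer to
these subsheaves and to the slope $\mu_L=\pardeg_L/\rank$.

A metric $h$ of $E$ is \emph{adapted} if each ${}_cE$ consists exactly of
the holomorphic sections with $|x|_h=O(\prod|z_j|^{-c_j-\epsilon})$ for all
$\epsilon>0$.

\begin{lem}\label{l:frame}
Let a compact torus act on a chart by rotating the coordinates, possibly
trivially. Suppose that the action lifts to $\Ed$ and preserves every
${}_cE$. Then near the centre there is a compatible frame of
eigen-sections. In particular, a direct summand of a filtered bundle is a
filtered bundle.
\end{lem}
\begin{proof}
For $c\in(-1,0]^l$, let $F_c$ be the image of ${}_cE$ in the central fibre
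of $\Ed$. If $(v_p)$ is compatible, the $v_p$ with $w(p)=c$ give a basis of
$F_c/\sum_{c'\lneq c}F_{c'}$. Choose an eigenbasis of this quotient, lift
it to ${}_cE$, and average each lift against its character. This gives
eigen-sections $v'_p$. The map $v_p\mapsto v'_p$ is filtered and is
invertible at the centre, so $(v'_p)$ is compatible. For the last claim,
let a torus act by scalars on the summands.
\end{proof}

\subsection{The exhaustion function}

Let $\sigma_j$ be the canonical section of $\cO(D_j)$. Choose smooth
metrics such that $y_j=-\log|\sigma_j|^2\ge3$, and put
\[
 \phi=\sum_jy_j,\qquad X_a=\{\phi\le a\},\qquad \rho=\dist(\cdot,D).
\]
The form $\del\delbar\phi$ extends smoothly to $X$. Near $D$ we have
$|\del\phi|\asymp\rho^{-1}$ and $\phi\asymp|\log\rho|$. So there is $b_0$
such that
\begin{equation}\label{e:barrier}
 d\phi\ne0,\qquad \Delta\log\phi\le-C^{-1}(\rho\phi)^{-2},\qquad
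 \Delta\sqrt\phi<0\qquad\text{on }\{\phi\ge b_0\}.
\end{equation}

\begin{lem}\label{l:liouville}
A smooth subharmonic function $f\le C\log\phi$ on $X^*$ is constant.
\end{lem}
\begin{proof}
For $\epsilon>0$, the maximum of $f-\epsilon\sqrt\phi$ is attained in
$X_{b_0}$. Hence $f$ attains its maximum.
\end{proof}

Fix a smooth probability density $\zeta$ supported in $[1,2]$, and put
\begin{equation}\label{e:chi}
 \chi(x)=\int\max(0,1-x/\beta)\,\zeta(\beta)\,d\beta,\qquad
 \chi_a=\chi(\phi/a).
\end{equation}
The function $\chi_a$ is smooth, is supported in $X_{2a}$, and increases to
$1$ as $a\to\infty$. Also $\chi(1)>0$. Polar coordinates give
\begin{equation}\label{e:vol}
 \int_{X_a}\rho^{-2}=O(a),\qquad
 \int_{X^*}\rho^{-2}\phi^{-3/2}<\infty,\qquad
 \int_{X^*}\bigl(|\Delta\chi_a|+|d\chi_a|^2\bigr)=O(1/a).
\end{equation}
They also give the following rule for $(2,2)$-forms on a chart. For
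$i\ne j$ and $i'\ne j'$,
\begin{equation}\label{e:rule}
 \int_{X_a}f\,|\xi_i||\xi_j||\bar\xi_{i'}||\bar\xi_{j'}|=
 \begin{cases}
 O(a^2)&\text{if }f=1,\\
 O(a)&\text{if }f\in\{\eps_i,\eps_j,\eps_{i'},\eps_{j'}\},\\
 O(1)&\text{if }f\in\{\eps_i\eps_j,\ \eps_{i'}\eps_{j'}\}.
 \end{cases}
\end{equation}
Indeed, a variable contributes $O(a)$ if it occurs twice and is not damped
by $f$, and $O(1)$ otherwise.

We say that a metric $h$ is \emph{of logarithmic type} if
$\phi^{-C}k_U\le h\le\phi^Ck_U$ on each chart. Such a metric is adapted,
because $k_U$ is.

\subsection{Hermitian metrics on $\lambda$-flat bundles}

\subsubsection{Pseudo-curvature}

For a metric $h$, let $d''+\delta'$ be the Chern connection and $R$ its
curvature. Define a $(1,0)$-form $\vartheta=\sum\vartheta_j\xi_j$ and an
operator $\DD^\star$ by
\[
 \DD=d''+\lambda\delta'+\vartheta,\qquad
 \DD^\star=\delta'-\bar\lambda d''+\vartheta^\dagger .
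\]
Thus $\vartheta=\kappa\theta$ in the notation of \cite{KHII}. Flatness and
its adjoint say that
\begin{equation}\label{e:flat}
 d''\vartheta=-\lambda R,\quad \vartheta^2=-\lambda\delta'\vartheta,\quad
 \delta'\vartheta^\dagger=\bar\lambda R,\quad
 (\vartheta^\dagger)^2=\bar\lambda d''\vartheta^\dagger .
\end{equation}
Hence $(\DD^\star)^2=0$, and the \emph{pseudo-curvature} is
\begin{equation}\label{e:G}
 G(h):=[\DD,\DD^\star]
 =\delta'\vartheta+\bigl(\kappa R+[\vartheta,\vartheta^\dagger]\bigr)
 +d''\vartheta^\dagger .
\end{equation}
It satisfies $\DD G=\DD^\star G=0$. We put $K(h)=\ii\Lambda G(h)$.

The metric is \emph{pluri-harmonic} if $G(h)=0$. In that case
$d''\vartheta=\kappa^{-1}\lambda[\vartheta,\vartheta^\dagger]$, so the
functions $\tr(\vartheta_j^e)$, $e\ge1$, are holomorphic on $U\setminus D$.
The metric is \emph{tame} if they extend holomorphically to $U$.

The outer terms of \eqref{e:G} are adjoint to each other and the middle one
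is skew-adjoint. So the Hodge--Riemann relations give a constant $c_n>0$
with
\begin{equation}\label{e:HR}
 \tr(G^2)\,\omega^{n-2}=c_n|G|^2\omega^n\qquad\text{if }K(h)=0.
\end{equation}
By \eqref{e:flat} we have $d''\delta'\vartheta=[R,\vartheta]$ and
$\tr([\vartheta,\vartheta^\dagger]^2)
=-2\tr(\vartheta^2\vartheta^{\dagger2})
=2|\lambda|^2\tr(\delta'\vartheta\wedge d''\vartheta^\dagger)$.
Squaring \eqref{e:G} therefore gives, for any metric,
\begin{equation}\label{e:GR}
 \tr(G^2)\,\omega^{n-2}=\bigl(\kappa^2\tr(R^2)
 +2\kappa\,\delbar\tr(\delta'\vartheta\wedge\vartheta^\dagger)\bigr)
 \,\omega^{n-2}.
\end{equation}

Let $V\subset E$ be a saturated $\DD$-invariant subsheaf with orthogonal
projection $\Pi$. Where $V$ is a subbundle, its operator $\DD^\star$ is
$\Pi\DD^\star$, whence
\begin{equation}\label{e:gauss}
 \kappa\ii\Lambda\tr R(h|_V)=\tr(\Pi K(h))-|\DD\Pi|^2 .
\end{equation}
This holds on all of $X^*$ in the sense of distributions. Indeed, the
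logarithm of the norm of a local generator of $\det V$ is
quasi-plurisubharmonic, so its Laplacian has no mass in codimension two.

\subsubsection{Change of metric}

Let $h=ks$, that is, $h(x,y)=k(sx,y)$. Then
$\DD^\star_h=\DD^\star_k+s^{-1}\DD^\star_ks$, so
\begin{equation}\label{e:change}
 G(h)=G(k)+\DD(s^{-1}\DD^\star_ks).
\end{equation}
On scalar forms, $\DD\DD^\star=\kappa\,\delbar\del$.

\begin{lem}\label{l:UY}
For $0<\sigma\le1$,
\begin{align}
 \frac\kappa\sigma\Delta\tr s^\sigma&\ge
 \tr\bigl(s^\sigma(K(k)-K(h))\bigr)
 +\bigl|(\DD s^\sigma)s^{-\sigma/2}\bigr|_k^2,\label{e:sigma}\\
 \kappa\Delta\log\tr s&\ge\tr\bigl(s(K(k)-K(h))\bigr)/\tr s.\label{e:log}
\end{align}
\end{lem}
\begin{proof}
Pair \eqref{e:change} with $s^\sigma$. In a unitary eigenbasis of $s$, with
eigenvalues $s_p$, this gives \eqref{e:sigma} as an equality whose last
term is $\sum d_{pq}s_q^{-1}|(\DD s)_{pq}|^2$, where $d_{pq}$ is the
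divided difference $(s_p^\sigma-s_q^\sigma)/(s_p-s_q)$. Now use
$(\DD s^\sigma)_{pq}=d_{pq}(\DD s)_{pq}$ and $d_{pq}\le s_q^{\sigma-1}$.
The second inequality follows from the case $\sigma=1$, since
$\kappa|\del\tr s|^2=|\tr\DD s|^2\le\tr s\cdot|(\DD s)s^{-1/2}|^2$.
\end{proof}

\begin{lem}\label{l:BC}
Let $h=ke^u$, and put $g_k=\ii\tr(uG(k))^{1,1}$ and
$g_h=\ii\tr(uG(h))^{1,1}$. There are smooth $(1,1)$-forms
$0\le\eta'\le\eta$ such that
\begin{align}
 \eta&=g_h-g_k+\tfrac\kappa2\ii\del\delbar|u|^2,\label{e:BC1}\\
 \bigl(\tr G(h)^2-\tr G(k)^2\bigr)\,\omega^{n-2}
 &=2\kappa\ii\del\delbar(g_k+\eta')\,\omega^{n-2}.\label{e:BC2}
\end{align}
If $u$ vanishes on a smooth level set of $\phi$, then $\eta'$ is a multiple
of $\del\phi\wedge\delbar\phi$ at its points. On a chart, the diagonal
coefficients of $\eta$ satisfy
\begin{equation}\label{e:BC3}
 |\vartheta_{h,j}|_h\le|\vartheta_{k,j}|_k+C|\eta_{j\bar j}|^{1/2}.
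\end{equation}
\end{lem}
\begin{proof}
Take all operators and adjoints with respect to $ke^{\tau u}$,
$0\le\tau\le1$. By \eqref{e:change}, $\del_\tau G=\DD\DD^\star u$. Put
$g_\tau=\ii\tr(uG)^{1,1}$ and
\[
 \eta_\tau=-\ii\tr(\DD u\wedge\DD^\star u)^{1,1}
 =\ii\tr\bigl(\delta'u\wedge(\delta'u)^\dagger
 +d'u\wedge(d'u)^\dagger\bigr)\ge0 .
\]
Then $\del_\tau g_\tau=\eta_\tau-\frac\kappa2\ii\del\delbar|u|^2$, and the
Bianchi identities give
$\del_\tau\tr G^2=2\kappa\,\delbar\del\tr(uG)$. So \eqref{e:BC1} and
\eqref{e:BC2} hold with $\eta=\int_0^1\eta_\tau\,d\tau$ and
$\eta'=\int_0^1(1-\tau)\eta_\tau\,d\tau$. On a level set where $u=0$, both
$\delta'u$ and $d'u$ are multiples of $\del\phi$. Finally,
$\del_\tau\vartheta=-\lambda\delta'u$, so the $\tau$-derivative of
$e^{\tau u/2}\vartheta e^{-\tau u/2}$ is
$-\frac12e^{\tau u/2}(\lambda\delta'u+d'u)e^{-\tau u/2}$. Integrating it
gives \eqref{e:BC3}.
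\end{proof}

\subsection{The Dirichlet problem}

The next proposition is well known for Higgs bundles and for flat bundles;
compare \cite{S1,D2}. We include a proof in order to cover every $\lambda$.
The rescaling argument in it is Donaldson's.

\begin{prop}\label{p:dirichlet}
Let $Y=X_b$ with $b\ge b_0$, and let $k$ be a smooth metric of $E$. There
is a smooth metric $h$ on $Y$ with $K(h)=0$ and $h=k$ on $\del Y$.
Moreover, on any open subset of $X^*$, a family of solutions of $K(ks)=0$
with $s^{\pm1}$ locally uniformly bounded is bounded in
$C^\infty_{\rm loc}$.
\end{prop}
\begin{proof}
Write $K=K(k)$, $\cL=\frac12\ii\Lambda(\DD\DD_k^\star-\DD_k^\star\DD)$ and
$\cQ(s)=\ii\Lambda(\DD s\wedge s^{-1}\DD_k^\star s)$. By \eqref{e:change},
\[
 sK(ks)=\cL s-\cQ(s)+\tfrac12(Ks+sK).
\]
The operator $\cL$ preserves self-adjoint endomorphisms and has principal
part $-\kappa\Delta$. It is invertible with zero boundary values, because
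then $\int\tr(w\cL w)=\int|\DD w|^2$. For $0\le\tau\le1$ consider the
problem
\begin{equation}\label{e:homotopy}
 \cL s=\cQ(s)-\tfrac\tau2(Ks+sK),\qquad s>0,\qquad s|_{\del Y}=1 .
\end{equation}
For a solution, \eqref{e:log} gives
$\kappa\Delta\log\tr s^{\pm1}\ge-\tau|K|$. By the maximum principle,
\begin{equation}\label{e:C0}
 0\le\tr(s+s^{-1}-2)\le C\tau\dist(\cdot,\del Y).
\end{equation}

We claim that the solutions are bounded in $C^1$. If not, rescale around
points where the gradient is largest, so that it has norm one there. By
$W^{2,p}$-estimates, a subsequence converges in $C^1_{\rm loc}$ to a
non-constant matrix function $s$ on a closed half-space or on $\CC^n$, with
$s^{\pm1}$ bounded. The half-space is excluded by \eqref{e:C0}. On $\CC^n$
the limit equation is
\[
 \kappa\sum_j\del_j\del_{\bar j}s=\sum_j\bigl(
 \del_{\bar j}s\,s^{-1}\del_js+|\lambda|^2\del_js\,s^{-1}\del_{\bar j}s\bigr).
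\]
It shows that both $s$ and $s^{-1}$ are subharmonic as Hermitian forms. So
the averages of $s$ over large balls increase to a constant matrix
$s_*\ge s$. Then $s\to s_*$ in mean, and the averages of $s^{-1}$ increase
to $s_*^{-1}$. Thus $s^{-1}\le s_*^{-1}$ as well, and $s=s_*$. This
contradiction proves the claim.

Applying $\cL^{-1}$ turns \eqref{e:homotopy} into a compact fixed point
problem in $C^1$. For $\tau=0$ its only solution is $s=1$, by \eqref{e:C0}.
This solution has index one, since $\cQ$ vanishes to second order there.
The Leray--Schauder degree gives a solution for $\tau=1$, which is smooth
by elliptic regularity.

For the last assertion, apply the same rescaling at a maximum of
$\dist(\cdot,\del B)\,|\nabla s|$ on a ball $B$, and then use elliptic
estimates.
\end{proof}

\subsection{Two quoted theorems}\label{ss:quoted}

\begin{thm}[Uhlenbeck--Yau {\cite[\S7]{UY}}]\label{t:UY}
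Let $\Pi$ be a $W^{1,2}_{\rm loc}$-endomorphism of a Hermitian holomorphic
bundle on a K\"ahler manifold, with $\Pi=\Pi^\dagger=\Pi^2$ and
$(1-\Pi)d''\Pi=0$. Then $\Pi$ is almost everywhere the orthogonal
projection onto a saturated coherent subsheaf.
\end{thm}

\begin{thm}[Weak norm estimate]\label{t:norm}
A tame pluri-harmonic metric which is adapted to a filtered bundle is of
logarithmic type.
\end{thm}

By Simpson's main estimate, such a metric has bounded curvature for the
Poincar\'e metric \cite[\S8]{asym}. For metrics with this property the
assertion is \cite[Theorem 21.3.2]{wild}; see also
\cite[Theorem 1.4]{FFO}. Theorem \ref{t:norm} is used only in Lemma
\ref{l:tame}.

\section{Model metrics and characteristic numbers}

\subsection{Around a point of the divisor}

\subsubsection{Commuting nilpotent parts}

Let $\nabla$ be the Chern connection of $k_U$. It is flat, and equals
$d-\sum W_j\xi_j$ in the compatible frame. The coefficients
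$\Theta_j=d'_j-\lambda\nabla_j$ of the form $\vartheta$ of $k_U$ are
filtered endomorphisms.

\begin{lem}\label{l:local}
Each point is the centre of a chart with a compatible frame for which
$\Theta_j=S_j+N_j$ $(j\le l)$, where the $S_j$ are constant diagonal
matrices, and the $N_j$ are commuting filtered endomorphisms with
$\DD N_j=0$ and $N_j^r|_{D_j}=0$.
\end{lem}
\begin{proof}
Let $\lambda=0$. All the $\Theta_j$ commute. Their spectral projections,
given by Cauchy integrals, split $E_*$ according to the joint eigenvalues
$(\alpha_j)$ of $\Theta_1,\dots,\Theta_l$ at the centre. Take a compatible
frame of each summand, and put $S_j=\alpha_j$ on it. The characteristic
polynomial of the residue is constant on the compact manifold $D_j$. Hence
$N_j=\Theta_j-S_j$ is nilpotent along $D_j$.

Let $\lambda\ne0$, and consider the flat connection $d''+\lambda^{-1}d'$.
In a frame of any ${}_cE$, parallel transport along the rotation of $z_j$
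solves an ordinary differential equation whose coefficients are holomorphic
on all of $U$. So the monodromies $M_j$ are commuting flat filtered
automorphisms. Write $M_j=\exp(-2\pi\ii L_j)$ with $L_j\in\CC[M_j]$. The
connection $d''+\lambda^{-1}d'-\sum L_j\xi_j$ is flat with trivial
monodromy. Its parallel transport therefore lifts the rotation action of
$(S^1)^l$ to $E_*$, commuting with the $L_j$. Apply Lemma \ref{l:frame} to
each joint generalized eigenbundle of the $L_j$. In the resulting frame,
the connection matrix of $\lambda^{-1}d'_j-L_j$ and the semisimple part of
$L_j$ are constant and diagonal. Let $N_j$ be $\lambda$ times the nilpotent
part of $L_j$.
\end{proof}

From now on all charts and frames are of this kind. We put $S_j=N_j=0$ for
$j>l$, and $S=\sum S_j\xi_j$, $N=\sum N_j\xi_j$.

\subsubsection{Error terms}

Consider smooth endomorphisms $f$ of $E|_{U\setminus D}$ depending on a
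parameter $t\ge1$. Write $f\equiv_j0$ if $f$ and each of its iterated
derivatives under $\nabla_i$, $\nabla_{\bar i}$, $t\del_t$ have $k_U$-norm
$O(t^C\eps_j)$. Let $\cA$ be the set of $f$ for which all these norms are
$O(t^C)$, and
\[
 \nabla_jf\equiv_j0,\qquad\nabla_{\bar j}f\equiv_j0\qquad\text{for all }j.
\]
By the Leibniz rule, $\cA$ is an algebra containing $C^\infty(U)$. It is
stable under adjoints, under the above derivatives, and under taking
inverses of norm $O(t^C)$. Each relation $\equiv_j$ defines an ideal of
$\cA$. We call a form $\sum B_j\xi_j$ \emph{small} if $B_j\in\cA$ and
$B_j\equiv_j0$ for all $j$. Smooth scalar $(1,0)$-forms on $U$ are small.
Note that a quantity which is both $O(t^C\eps_i)$ and $O(t^C\eps_j)$ is
$O(t^C\eps_i\eps_j)$, after halving $\delta$.

\begin{lem}\label{l:A}
Filtered endomorphisms belong to $\cA$, and those which induce zero on
$\Gr^j$ are $\equiv_j0$. We have $[S_j,N_i]\equiv_j0$. Near a common point
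of two charts $U$ and $U'$, we have $k_U^{-1}k_{U'}\in\cA$, and the two
charts define the same $\cA$ and the same small forms. If the point lies on
$D_j$, they define the same relation $\equiv_j$, and $S_j\equiv_jS_j'$,
$N_j\equiv_jN_j'$.
\end{lem}
\begin{proof}
If $f$ is filtered, its entry $f_{pq}$ is divisible by $z_j$ whenever
$w_j(p)>w_j(q)$. The norm of this entry is
$|f_{pq}|\prod_j|z_j|^{w_j(q)-w_j(p)}$. So $f$ is bounded, and it is
$O(\eps_j)$ if it induces zero on $\Gr^j$. Each $\nabla_if$ is filtered,
and induces zero on $\Gr^j$ if $f$ does or if $i=j$. This proves the first
assertion. The second follows because $\DD N_i=0$ gives
$[S_j,N_i]=-\lambda\nabla_jN_i$.

Near a common point the two frames differ, after reordering, by a filtered
automorphism. It carries one diagonal metric to the other up to smooth
positive diagonal factors. So $k_U^{-1}k_{U'}\in\cA$, and $\nabla'-\nabla$
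is small. The forms $\xi'_j-\xi_j$ belonging to components through the
point are holomorphic. Hence the definitions agree. Finally, $S_j+N_j$
induces on $\Gr^j_w$ the Jordan decomposition of
$\Res_{D_j}\DD+\lambda w$, which does not depend on the chart.
\end{proof}

\subsection{A family of metrics}

\subsubsection{Construction}

Put $\nu=2nr$. Take finitely many charts, and functions $\psi_U\ge0$
compactly supported in them, with $\sum\psi_U>0$ on $X$. Let each $\psi_U$
be the $4\nu$-th power of a smooth function, so that
$|d\psi_U|\le C\psi_U^{1-1/(4\nu)}$. For $t\ge1$ define
\begin{equation}\label{e:kt}
 k_{U,t}(x,y)=\sum_{\mu\in\{0,\dots,r-1\}^l}
 t^{2|\mu|}\,k_U(N^\mu x,N^\mu y),\qquad
 k_t=\sum_U\psi_U\,k_{U,t},
\end{equation}
where $N^\mu=\prod N_j^{\mu_j}$. The family $k_t$ increases with $t$,
satisfies $k_1\le k_t\le t^\nu k_1$, and $k_1$ is comparable with each
$k_U$. Substituting the function $\phi$ for $t$, we obtain a metric of
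logarithmic type
\[
 h_0:=k_\phi .
\]

\begin{lem}\label{l:kt}
On a chart write $k_t=k_Us$ and $Q=s^{-1}t\del_ts$. With norms and
$\vartheta$ taken for $k_t$, we have:
\begin{enumerate}
\item[\rm(i)] $s^{\pm1}\in\cA$ and $[s,S_j]\equiv_j0$;
\item[\rm(ii)] $|N_j|=O(t^{-1}+t^C\eps_j)$;
\item[\rm(iii)] $|\vartheta_j|=O(t^{1/4})$;
\item[\rm(iv)] $|Q|+|t\del_tQ|=O(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
The first part of (i) follows from Lemma \ref{l:A}. The $k_U$-adjoint
$\bar S_j$ of $S_j$ is a polynomial in $S_j$, and we may use one polynomial
for all charts. The second part of (i) says that
$k_t(S_jx,y)\equiv_jk_t(x,\bar S_jy)$. This holds for each summand of
\eqref{e:kt}: modulo $\equiv_j$, the operator $S_j$ is independent of the
chart and commutes with $N^\mu$.

Shifting $\mu_j$ in \eqref{e:kt} and using $N_j^r\equiv_j0$, we find
\[
 k_{U,t}(N_jx,N_jx)\le t^{-2}k_{U,t}(x,x)+O(t^C\eps_j)\,k_U(x,x).
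\]
Since $N_j$ is independent of the chart modulo $\equiv_j$, this gives (ii).

The expression
$h(\vartheta x,y)=h(d'x,y)+\lambda h(x,d''y)-\lambda\,\del h(x,y)$ is
linear in $h$, and $N^\mu$ commutes with $d'$ and $d''$. Hence
\[
 k_t(\vartheta x,y)=\sum_{U,\mu}t^{2|\mu|}\,
 k_U\Bigl(\bigl(\psi_U{\textstyle\sum_j}\Theta_j\xi_j
 -\lambda\,\del\psi_U\bigr)N^\mu x,\ N^\mu y\Bigr).
\]
From $\psi_Uk_{U,t}\le k_t$ and $k_{U,t}\le Ct^\nu k_t$ we get
$|d\psi_U|\,k_{U,t}\le Ct^{1/4}k_t$. Now (iii) follows from the
Cauchy--Schwarz inequality. Finally, (iv) follows from
$0\le(t\del_t)^ek_t\le\nu^ek_t$ for $e=1,2$.
\end{proof}

\subsubsection{Estimate of the pseudo-curvature}

For $k_t$ with $t$ constant we have
\begin{equation}\label{e:BZ}
 \delta'=\nabla^{1,0}+B,\qquad \vartheta=S+N+Z,
\end{equation}
where $B=s^{-1}\nabla^{1,0}s$ and $Z=\sum_{j>l}\Theta_j\xi_j-\lambda B$ are
small. In particular $R=d''B$ has coefficients $O(t^C\eps_i\eps_j)$. By
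Lemma \ref{l:kt}(i), $S_j^\dagger\equiv_j\bar S_j$, and
\begin{equation}\label{e:comm}
 S_j\text{ and }S_j^\dagger\text{ commute modulo $\equiv_j$ with }
 S_i,\ N_i,\ B_i,\ Q\text{ and their adjoints.}
\end{equation}

\begin{prop}\label{p:model}
The coefficients of $G(k_t)$ with indices $i,j$, barred or not, have
$k_t$-norm $O\bigl(t^{-2}+t^C(\eps_i+\eps_j)\bigr)$. Moreover,
\begin{equation}\label{e:model}
 \int_{X_a}|G(k_t)|_{k_t}=O(at^{-2}+t^C),\qquad
 |G(h_0)|_{h_0}=O\bigl((\rho\phi)^{-2}\bigr).
\end{equation}
\end{prop}
\begin{proof}
We use \eqref{e:G}. We have already estimated $R$, and
$\delta'_i\vartheta_j\equiv_i0$ because $\vartheta_j\in\cA$. By
\eqref{e:comm},
\[
 [\vartheta_i,\vartheta_j^\dagger]
 =[N_i,N_j^\dagger]+O\bigl(t^C(\eps_i+\eps_j)\bigr).
\]
So Lemma \ref{l:kt}(ii) proves the first assertion. Since
$|\xi_j|=O(\rho^{-1})$ and $\eps_j|\xi_j|=O(\rho^{\delta-1})$, the integral
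estimate follows from \eqref{e:vol}.

Now set $t=\phi$ and $\gamma=\del\log\phi$. By the chain rule, \eqref{e:BZ}
holds for $h_0$ with $B+Q\gamma$ in place of $B$, and with
$\widetilde N=N-\lambda Q\gamma$ in place of $N$. All terms containing a
factor $\eps_j|\xi_j|$ contribute $O(\rho^{\delta-2})$ to $G(h_0)$, because
powers of $\phi$ are absorbed by decreasing $\delta$. Modulo such terms,
\eqref{e:comm} and $\del\gamma=0$ give
\[
 R=(t\del_tQ)\,\bar\gamma\wedge\gamma+Q\,\delbar\gamma,\qquad
 \delta'\vartheta=[Q\gamma,N],\qquad
 [\vartheta,\vartheta^\dagger]=[\widetilde N,\widetilde N^\dagger].
\]
Here $\gamma$, $N$ and $\widetilde N$ are $O((\rho\phi)^{-1})$ by Lemma
\ref{l:kt}(ii) and (iv), and $\delbar\gamma=O((\rho\phi)^{-2})$.
\end{proof}

\subsection{Formulas for the characteristic numbers}

\subsubsection{The degree}

\begin{lem}\label{l:degree}
Let $h$ be of logarithmic type with $|K(h)|\in L^1$. Let $\cV\subset\Ed$ be
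saturated and $\DD$-invariant, with $h$-orthogonal projection $\Pi$. Then
\[
 2\pi n\kappa\,\pardeg_L(\cV_*)
 =\int_{X^*}\bigl(\tr(\Pi K(h))-|\DD\Pi|^2\bigr).
\]
\end{lem}
\begin{proof}
Choose a smooth metric $g$ on $\det\cV$, and write the metric induced by
$h$ as $g\exp(\sum\wt_j(\cV_*)y_j+f)$. By \eqref{e:gauss} and monotone
convergence, it is enough to prove that $\int f\Delta\chi_a\to0$.

On a chart, $f=f_0+O(\log\phi)$, where
$f_0=\log|e|^2_{k_U}+\sum\wt_j(\cV_*)\log|z_j|^2$ and $e$ generates
$\det\cV$. The function $f_0$ is plurisubharmonic off $D$. Outside a set of
codimension two, $\cV$ is locally spanned by part of a compatible frame, so
$f_0$ is locally bounded there. Hence $f_0$ extends plurisubharmonically to
$U$ and is bounded near a general point of $D_j$. By compactness of
families of plurisubharmonic functions, its $L^1$-norms on the slices
$\{z_j=\text{const}\}$ close to $D_j$ are bounded. Thus
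$\int_{X_{2a}}|f_0|\rho^{-2}=O(a)$. As
$|\Delta\chi_a|\le C(a^{-2}\rho^{-2}+a^{-1})$, we obtain
$\int f\Delta\chi_a=O(a^{-1}\log a)$.
\end{proof}

\subsubsection{The second Chern character}

Let $(\varphi_U)$ be a smooth partition of unity on $X$ subordinate to our
charts. We first check the usual parabolic Chern--Weil formula for $k_t$.

\begin{lem}\label{l:CW}
For every $t\ge1$,
$\int_{X^*}\tr\bigl(R(k_t)^2\bigr)\omega^{n-2}
=-8\pi^2\int_X\parch_{2,L}(E_*)$.
\end{lem}
\begin{proof}
Use $(\varphi_U)$ to glue the trivial connections of the frames to a smooth
connection $\nabla_0$ on $\Ed$. Glue the local $W_j$ in the same way,
taking $0$ on charts which miss $D_j$, and keep the name $W_j$. Put
$\nabla_1=\nabla_0+\sum W_j\del y_j$. Let $R_0,R_1$ be the $(1,1)$-parts of
the two curvatures. If two connections with $(0,1)$-part $d''$ differ by
$A$, the $(1,1)$-parts of their curvatures satisfy
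$\tr(R'^2-R^2)=\delbar\tr(A\wedge(R+R'))$.

Both $\nabla_1$ and the Chern connection of $k_t$ differ from $\nabla$ by
small forms. So by \eqref{e:rule}, integration by parts gives
$\int\chi_a\tr(R(k_t)^2-R_1^2)\omega^{n-2}=O(1/a)$ for fixed $t$. We may
therefore replace $R(k_t)$ by $R_1$.

The form $\Xi=\sum_j\del y_j\wedge\tr(W_j(R_0+R_1))\,\omega^{n-2}$ is a
smooth $(0,n-1)$-form with values in $K_X(D)$. On $D_j$, the $W_i$ and
$\nabla_0$ preserve the filtration, and $W_j$ acts on $\Gr^j_w$ by $w$. In
particular $\tr(W_i\delbar W_j)=0$ there, so only the $j$-th term of $\Xi$
has a residue along $D_j$. Cauchy's formula gives
\[
 \frac{\ii}{2\pi}\int_{X^*}\tr(R_1^2-R_0^2)\,\omega^{n-2}
 =\frac{\ii}{2\pi}\int_{X^*}\delbar\Xi
 =-\sum_j\int_{D_j}\beta_j\,\omega^{n-2},
\]
where
\[
 \beta_j=2\tr(W_jR_0)+\tr(W_j^2)\,\delbar\del y_j
 +\sum_{i\ne j}\delbar\bigl(\tr(W_iW_j)\,\del y_i\bigr).
\]
After multiplication by $\ii/2\pi$, the first two terms of $\beta_j$
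represent $2\sum_ww\,c_1(\Gr^j_w)$ and $-\tr(W_j^2)[D_j]$. By Cauchy's
formula on $D_j$, the third contributes
$-\sum_{i\ne j}\int_{D_i\cap D_j}\tr(W_iW_j)\omega^{n-2}$. Comparison with
\eqref{e:parch} finishes the proof.
\end{proof}

\begin{prop}\label{p:ch2}
Put $I(a)=\int\chi_a\tr\bigl(G(k_t)^2\bigr)\omega^{n-2}$ with $t=\log a$.
Then
\[
 \lim_{a\to\infty}I(a)=-8\pi^2\kappa^2\int_X\parch_{2,L}(E_*).
\]
\end{prop}
\begin{proof}
The coefficients of $R(k_t)$ are $O(t^C\eps_i\eps_j)$, and
$0\le1-\chi_a\le\phi/a$. So inserting $\chi_a$ changes the integral of
Lemma \ref{l:CW} by $O(t^C/a)$. By \eqref{e:GR} and Stokes' formula, it
remains to show on each chart that
\[
 J=\int\varphi_U\,\delbar\chi_a\wedge
 \tr(\delta'\vartheta\wedge\vartheta^\dagger)\,\omega^{n-2}\longrightarrow0 .
\]
The coefficients of $\delbar\chi_a$ are $O(1/a)$. By \eqref{e:comm},
$\delta'_i(S_j+Z_j)$ is both $\equiv_i0$ and $\equiv_j0$. So by
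\eqref{e:rule} we may replace $\delta'\vartheta$ by $\delta'N$, with error
$O(t^C/a)$.

If $\lambda\ne0$, then $\DD N_j=0$ gives
$\delta'_iN_j=-\lambda^{-1}[\vartheta_i,N_j]=O(t^{-3/4}+t^C\eps_j)$, by
Lemma \ref{l:kt}. Also $\delta'_iN_j=O(t^C\eps_i)$. A weighted geometric
mean of the two bounds gives
$\delta'_iN_j=O(t^{-1/2}\eps_i+t^C\eps_i\eps_j)$, with a smaller $\delta$.
The coefficients of $\vartheta^\dagger$ are $O(t^{1/4})$, so \eqref{e:rule}
yields $J=O(t^{-1/4}+t^C/a)$.

If $\lambda=0$, then $\delta'\vartheta^\dagger=0$, and so
$\tr(\delta'N\wedge\vartheta^\dagger)=\del\tr(N\wedge\vartheta^\dagger)$.
Integrate by parts once more. The coefficient of $\xi_i\wedge\bar\xi_j$ is
$O(a^{-2}+a^{-1}\eps_i)$ in $\del(\varphi_U\delbar\chi_a)$, and
$O(t^{-3/4}+t^C\eps_i)$ in $\tr(N\wedge\vartheta^\dagger)$. Now
\eqref{e:rule} yields $J=O(t^{-3/4}+t^C/a)$.
\end{proof}

\section{The existence of a pluri-harmonic metric}

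\subsection{Statement}

\begin{thm}\label{t:exist}
Let $(E_*,\DD)$ be $\mu_L$-stable with $\pardeg_L(E_*)=0$. Then $E$ has a
metric $h$ of logarithmic type with $K(h)=0$. If $n\ge2$, it satisfies
\begin{equation}\label{e:energy}
 c_n\int_{X^*}|G(h)|^2\le-8\pi^2\kappa^2\int_X\parch_{2,L}(E_*).
\end{equation}
\end{thm}

The proof occupies this section.

\subsection{The approximating sequence and an upper bound}

For a large integer $m$, put $t=\log m$. By \eqref{e:chi} and the
intermediate value theorem, there is $b\in[m,2m]$ with
\begin{equation}\label{e:choice}
 \int_{X_b}(1-\phi/b)\tr\bigl(G(k_t)^2\bigr)\omega^{n-2}=I(m).
\end{equation}
If $n=1$, take $b=m$. By Proposition \ref{p:dirichlet}, there is a metric
$h_m$ with
\[
 K(h_m)=0\ \text{ on }X_b,\qquad h_m=k_t\ \text{ on }\del X_b .
\]

Since $\pardeg_L(E_*)=0$, the Poisson equation on $X$ gives a smooth metric
$g$ on $\det\Ed$ such that $h_{\det}=g\exp(\sum\wt_jy_j)$ satisfies
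$\Lambda R(h_{\det})=0$. This metric is comparable with $\det k_1$. The
function $\log(\det h_m/h_{\det})$ is harmonic, so its boundary values give
\begin{equation}\label{e:det}
 C^{-1}\det k_1\le\det h_m\le Ct^{r\nu}\det k_1\qquad\text{on }X_b .
\end{equation}

By \eqref{e:barrier}, \eqref{e:log} and \eqref{e:model}, there is $A>0$,
independent of $m$, such that
\[
 F_m=\log\tr(h_0^{-1}h_m)-A\log\phi
\]
is strictly subharmonic where $\phi\ge b_0$. On $\del X_b$ we have
$h_m=k_t\le h_0$, so $F_m\le\log r-A\log m$ there. At a fixed point, $F_m$
is bounded below by \eqref{e:det}. Hence for large $m$ the maximum $M_m$ of
$F_m$ is attained in $X_{b_0}$. Put $s_m=e^{-M_m}h_0^{-1}h_m$. Then
\begin{equation}\label{e:upper}
 \tr s_m\le\phi^A\ \text{ on }X_b,\qquad \max_{X_{b_0}}\tr s_m\ge1 .
\end{equation}

\subsection{The limit does not degenerate}

In this subsection norms refer to $h_0$, and $K_0=K(h_0)$. For fixed $a$
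and large $m$, multiply \eqref{e:sigma} by $\chi_a$ and integrate. By
\eqref{e:upper} and \eqref{e:vol},
\begin{equation}\label{e:key}
 \int\chi_a\Bigl(\bigl|(\DD s_m^\sigma)s_m^{-\sigma/2}\bigr|^2
 +\tr(s_m^\sigma K_0)\Bigr)
 \le\frac\kappa\sigma\int\tr(s_m^\sigma)\,\Delta\chi_a
 \le\frac C\sigma\,a^{A\sigma-1}.
\end{equation}
The first integrand is at least $\phi^{-A\sigma}|\DD s_m^\sigma|^2$. So for
each $\sigma$, the self-adjoint endomorphisms $s_m^\sigma$ are bounded in
$W^{1,2}_{\rm loc}$. Pass to a subsequence along which $s_m\to s\ge0$
almost everywhere. Then $s_m^\sigma\to s^\sigma$ weakly in
$W^{1,2}_{\rm loc}$. The mean value inequality for
$\kappa\Delta\tr s_m\ge-|K_0|\tr s_m$, together with \eqref{e:upper}, shows
that $s$ is not zero almost everywhere.

\begin{lem}\label{l:invertible}
The endomorphism $s$ is invertible almost everywhere.
\end{lem}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\ker s$, and suppose that
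$\Pi\ne0$. By \eqref{e:vol} and \eqref{e:model}, $\sqrt\phi\,|K_0|$ is
integrable. For $A\sigma\le1/2$, let $m\to\infty$ and then $a\to\infty$ in
\eqref{e:key}. We obtain
\[
 \int\phi^{-A\sigma}|\DD s^\sigma|^2+\int\tr(s^\sigma K_0)\le0 .
\]
As $\sigma\to0$, it follows that $s^\sigma\to1-\Pi$ weakly in
$W^{1,2}_{\rm loc}$. Lemma \ref{l:degree} gives $\int\tr K_0=0$, so
\begin{equation}\label{e:destab}
 \int\bigl(\tr(\Pi K_0)-|\DD\Pi|^2\bigr)\ge0 .
\end{equation}
By \eqref{e:key}, $\DD s_m^\sigma=Y_ms_m^{\sigma/2}$ with $Y_m$ bounded in
$L^2_{\rm loc}$. Hence $(\DD s^\sigma)\Pi=0$, and letting $\sigma\to0$
gives $(1-\Pi)\DD\Pi=(\DD\Pi)\Pi=0$. By Theorem \ref{t:UY}, $\Pi$ defines a
saturated $\DD$-invariant subsheaf $V\subset E$ on $X^*$ with
$0<\rank V<r$.

We extend $V$ across $D$. Let $g$ be a smooth metric of $\Ed$ on $X$, and
let $\Pi_g$ be the $g$-orthogonal projection onto $V$. The function
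$f=\log(\det g|_V/\det h_0|_V)$ is $O(\phi)$. Apply \eqref{e:gauss} to
$(\DD,h_0)$, and also to $(d'',g)$, regarded as a Higgs bundle with zero
Higgs field. In view of \eqref{e:destab}, this shows that
$\Delta f-|d''\Pi_g|_g^2$ is integrable on $X^*$. By \eqref{e:vol},
$\int f\Delta\chi_a=O(1)$. Therefore $d''\Pi_g\in L^2(X^*)$. Since $\Pi_g$
is bounded and self-adjoint, and $\|d\chi_a\|_{L^2}\to0$, we have
$\Pi_g\in W^{1,2}(X)$.

Theorem \ref{t:UY}, applied on $X$, now extends $V$ to a saturated subsheaf
$\cV\subset\Ed$. It is $\DD$-invariant, because it is saturated and
generically invariant. By \eqref{e:destab} and Lemma \ref{l:degree},
$\pardeg_L(\cV_*)\ge0$. This contradicts stability.
\end{proof}

The harmonic functions $\log(\det(h_0s_m)/h_{\det})$ are locally bounded
above. By Lemma \ref{l:invertible} they have a finite limit almost
everywhere, so they are locally bounded by Harnack's inequality. Thus
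$s_m^{\pm1}$ are locally bounded. By Proposition \ref{p:dirichlet},
\[
 e^{-M_m}h_m\longrightarrow h:=h_0s\quad\text{in }C^\infty_{\rm loc}(X^*),
 \qquad K(h)=0 .
\]
We have $h\le\phi^Ah_0$. So $\log(\det h/h_{\det})$ is constant by Lemma
\ref{l:liouville}, and $h$ is of logarithmic type.

\subsection{The estimate of the pseudo-curvature}

Since $\det s_m$ has a positive limit, \eqref{e:det} gives $M_m\le C\log m$.
By \eqref{e:upper} and \eqref{e:det}, we then have $h_m\le m^Ck_t$ and
$\det h_m\ge m^{-C}\det k_t$ on $X_b$. Thus
\[
 h_m=k_te^u,\qquad |u|\le C\log m\ \text{ on }X_b,\qquad
 u=0\ \text{ on }\del X_b .
\]
Apply Lemma \ref{l:BC} with $k=k_t$. Contract \eqref{e:BC1} with $\omega$
and integrate. As $K(h_m)=0$ and $d|u|^2$ vanishes on $\del X_b$, we get
$\int\Lambda\eta=-\int\Lambda g_k$. Since $0\le\eta'\le\eta$,
\eqref{e:model} gives
\[
 \int_{X_b}|g_k+\eta'|\le C\int_{X_b}|u|\,|G(k_t)|
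 \le C\log m\,\bigl(mt^{-2}+t^C\bigr)=o(m).
\]

Now multiply \eqref{e:BC2} by $1-\phi/b$ and integrate by parts twice.
There are no boundary terms. Indeed, on $\del X_b$ we have $1-\phi/b=0$,
$g_k=0$, and $\del\phi\wedge\eta'=\delbar\phi\wedge\eta'=0$. Using
\eqref{e:HR} and \eqref{e:choice}, we obtain
\[
 c_n\int_{X_b}(1-\phi/b)\,|G(h_m)|^2
 =I(m)-\frac{2\kappa}{b}\int_{X_b}
 \ii\del\delbar\phi\wedge(g_k+\eta')\,\omega^{n-2}=I(m)+o(1),
\]
because $\del\delbar\phi$ is bounded. Fatou's lemma and Proposition
\ref{p:ch2} give \eqref{e:energy}. This proves Theorem \ref{t:exist}.
\qed

\section{The correspondence}

\subsection{Adapted pluri-harmonic metrics}

In this subsection $h$ is a pluri-harmonic metric adapted to $E_*$.

\begin{lem}\label{l:tame}
The metric $h$ is tame and of logarithmic type.
\end{lem}
\begin{proof}
Adaptedness gives $h\le e^{C\phi}k_1$. On a chart, $\log\det(h(v_p,v_q))$
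is pluri-harmonic off $D$, so it equals
$\sum c_j\log|z_j|+\operatorname{Re}F$ with $c_j\in\RR$ and $F$ holomorphic
on $U\setminus D$. By the upper bound, $e^F$ is meromorphic on $U$. It is
therefore a monomial times a unit. Hence $h=k_1e^u$ with $|u|\le C\phi$.

Use the coordinates $(\log z_1,\dots,\log z_l,z_{l+1},\dots,z_n)$. In them,
$G(k_1)$ and the form $\vartheta$ of $k_1$ are bounded. Integrate the
Euclidean trace of \eqref{e:BC1} against a cut-off function on a ball of
fixed small radius. This shows that $\eta$ has mass $O(\phi^2)$ on the
concentric ball of half the radius. By \eqref{e:BC3}, the same holds for
the plurisubharmonic functions $|\tr\vartheta_{h,j}^e|^{2/e}$. The mean
value inequality gives $\tr\vartheta_{h,j}^e=O(\phi^e)$, so these functions
extend holomorphically across $D$. Thus $h$ is tame, and Theorem
\ref{t:norm} applies.
\end{proof}

\begin{prop}\label{p:converse}
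Condition {\rm(a)} of Theorem {\rm\ref{t:main}} holds.
\end{prop}
\begin{proof}
By Lemma \ref{l:degree}, $\pardeg_L(E_*)=0$, and $\pardeg_L(\cV_*)\le0$ for
every saturated invariant $\cV$. If equality holds, then $\DD\Pi=0$, and
$\Pi$ is holomorphic on $X^*$ by Hartogs' theorem. Being bounded for the
adapted metric $h$, it preserves every ${}_cE$. So $\cV_*$ is an orthogonal
direct summand. Polystability follows from Lemma \ref{l:frame} by induction
on the rank.

For the second Chern character, let $t=\log a$ and $h=k_te^u$. Then
$|u|\le C\log a$ on $X_{4a}$. Since $G(h)=0$, \eqref{e:BC2} gives
\begin{equation}\label{e:conv}
 I(a)=-2\kappa\int\ii\del\delbar\chi_a\wedge(g_k+\eta')\,\omega^{n-2}.
\end{equation}
Consider the closed form
$\Omega=a^{-2}\ii\del\delbar(\phi^2)+C_0a^{-1}\omega$. For a large constant
$C_0$, it dominates $a^{-2}\ii\del\phi\wedge\delbar\phi+a^{-1}\omega$ on
$X_{4a}$. Hence $\pm\ii\del\delbar\chi_a\le C\chi_{2a}\Omega$. By
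$0\le\eta'\le\eta$ and \eqref{e:BC1}, the contribution of $\eta'$ to
\eqref{e:conv} is bounded by a constant times
\[
 \int\chi_{2a}\,\Omega\wedge\eta\,\omega^{n-2}
 =-\int\chi_{2a}\,\Omega\wedge g_k\,\omega^{n-2}
 +\frac\kappa2\int|u|^2\,\ii\del\delbar\chi_{2a}\wedge\Omega\,\omega^{n-2}.
\]
On $X_{4a}$ the forms $\Omega$, $\del\delbar\chi_a$ and
$\del\delbar\chi_{2a}$ have coefficients $O(a^{-2}+a^{-1}\eps_i\eps_j)$. By
\eqref{e:rule}, the last integral is $O(a^{-2}\log^2a)$. By \eqref{e:rule}
and Proposition \ref{p:model}, the two integrals containing $g_k$ are
$O\bigl((t^{-2}+t^C/a)\log a\bigr)$. So $I(a)\to0$, and Proposition
\ref{p:ch2} gives $\int_X\parch_{2,L}(E_*)=0$.
\end{proof}

\subsection{The end of the proof of Theorem \ref{t:main}}\label{ss:end}

Lemma \ref{l:tame} and Proposition \ref{p:converse} give tameness and
(b)$\Rightarrow$(a).

Assume (a). The stable summands are filtered bundles by Lemma
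\ref{l:frame}, and have degree zero. Apply Theorem \ref{t:exist} to each.
If $n=1$, the equation $K(h)=0$ already says $G(h)=0$. If $n\ge2$, each
summand has $\int_X\parch_{2,L}\le0$ by \eqref{e:energy}. These numbers add
up to zero, so they all vanish, and \eqref{e:energy} gives $G(h)=0$ on each
summand. The direct sum of the metrics proves (b).

Let $h_1$ and $h_2=h_1s$ be as in (b). By \eqref{e:log} and Lemma
\ref{l:tame}, $\log\tr s$ is subharmonic and $O(\log\phi)$. It is constant
by Lemma \ref{l:liouville}. Then \eqref{e:sigma} with $\sigma=1$ gives
$\DD s=0$. As $s$ is holomorphic and self-adjoint, its eigenvalues are
constant. Its eigenprojections commute with $\DD$ and are orthogonal for
both metrics, so they preserve every ${}_cE$. This is the required
decomposition.

Finally, let $D=\emptyset$. Take general hyperplane sections
$H_0,\dots,H_n$, so that their union has simple normal crossings and their
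intersection is empty. Give $E$ the weight zero along them. This changes
neither stability nor the characteristic numbers. The implication
(b)$\Rightarrow$(a) and the uniqueness follow from the case of $(X,H_0)$.
Under (a), each stable summand has a pluri-harmonic metric of logarithmic
type on each $X\setminus H_i$. By the uniqueness for $(X,\bigcup H_i)$,
these metrics agree after multiplication by constants. They therefore
define a pluri-harmonic metric on $X$.
\qed

\begin{rem}
Projectivity was used only in the last paragraph. For $D\ne\emptyset$, the
proof applies unchanged to a connected compact K\"ahler manifold
$(X,\omega)$, with $[\omega]$ in place of $c_1(L)$.
\end{rem}

\end{document}
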